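# Quantum Theory of Atomic Four-Wave Mixing without Mode Truncation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze collinear four-wave mixing between two counterpropagating condensates, starting from the full $N$-atom Hamiltonian of a two-component Bose gas on a ring with spin-independent contact collisions. No mode is discarded. The only small parameter is the ratio $g$ of the mean-field energy to the level spacing, and all estimates are uniform in $N$. Using the conservation laws of the integrable gas, we prove that the probability of finding even one atom outside the four phase-matched modes is $O(g^2)$ at all times. We construct the exact eigenstates that carry the wave mixing, and show that the collapses, revivals and nonclassical side-mode correlations of the four-mode theory persist. The coupling is screened by a factor that we obtain in closed form. This delays the revival by a time proportional to $N$, so that for large $N$ the unscreened theory misses it entirely.

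## I. Introduction

Collisions in a Bose-Einstein condensate mix matter waves much as a Kerr medium mixes light. Once the pumps are depleted, the quantum theory of this process is usually made tractable by keeping only a few modes. Goldstein and Meystre [1], following a related analysis of spin mixing [2], showed that a four-mode model of collinear wave mixing reduces to the square of an angular momentum. They predicted that the side modes build up from noise, violate the classical Cauchy-Schwarz inequality, and undergo collapses and revivals with a period independent of the atom number $N$.

That solution is exact only after the truncation. At fixed mean-field energy the revival time is of order $N$, and the discarded collisions have all of this time to act. Energy conservation offers no protection, because counterpropagating pumps are highly excited. For example, four atoms with momenta $(k,k,k,-k)$ are resonant with four atoms at $(2k,0,0,0)$, and such processes could empty the pumps.

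The present paper removes the truncation for a two-component gas in which the mixing is driven by exchange collisions. Section II describes the model. Section III constructs exactly conserved mode populations and shows that they confine the gas to four modes for all times. Section IV obtains the exact eigenstates that replace the angular momentum states of Ref. [1], together with their level spacings. Section V turns to populations and correlations, and Section VI summarizes the results and their limits.

The two-component geometry was studied in mean-field theory in Ref. [3], and collinear mixing of this type has been observed [4]. Later exact work on the $\mathbf S^2$ Hamiltonian [5,6] remains within a few modes, and spatial corrections to revivals have been treated by approximate methods [7]. Rigorous error bounds for many-body Bose dynamics generally grow exponentially in time [8,9], which limits them to times of order $\ln N$. Bounds uniform in time are known when the gas disperses in three-dimensional space [10,11], a mechanism that is absent on a ring. For classical fields on a ring, four-mode beating has been proved over long but finite times [12]. We know of no earlier control of counterpropagating quantum condensates, uniform in $N$, up to the revival time.

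## II. Physical model

We consider an even number $N$ of bosons with two internal states $\uparrow,\downarrow$ on a ring. We set the circumference to $2\pi$, and both $\hbar$ and twice the atomic mass to 1, so that momenta are integers. The Hamiltonian is

$$H=H_0+2u\sum_{i<j}v_{ij},\qquad H_0=-\sum_j\partial_j^2,\qquad v_{ij}=2\pi\delta(x_i-x_j),\tag{1}$$

with $u>0$. It is defined by its quadratic form on wave functions with square-integrable first derivatives, and it conserves the total spin $\mathbf S$. This is the Yang-Gaudin gas [13]. It is also the one-dimensional field Hamiltonian of Ref. [1] with $c_2=0$ and two Zeeman states populated.

Our small parameter is
$$g=uN.$$
In laboratory units, for a ring of length $L$ and a potential $U\delta(x)$, we have $g=UN/(2L\epsilon_1)$, where $\epsilon_p$ is the kinetic energy of mode $p$. We allow $N\to\infty$ at fixed $g$, so the interaction energy is extensive.

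Let $n_{p\sigma}$ be the mode populations and $n_p=n_{p\uparrow}+n_{p\downarrow}$. Fix an integer $k\ge1$, and let $\mathbf S_1$ and $\mathbf S_2$ be the spins carried by the momenta $k$ and $-k$. The four-mode space $\mathcal H_4$ is defined by $n_k=n_{-k}=N/2$. It describes two spins of length $N/4$ and has the basis $|S,S_z\rangle$, $0\le S\le N/2$. Truncating $H$ to this space gives, as Eq. (16) below shows,

$$H_4=E^{(0)}+2u\,\mathbf S^2,\qquad E^{(0)}=k^2N+uN(N-2).\tag{2}$$

This is the Hamiltonian solved in Ref. [1], with $u$ in place of $c_2$. The initial state used there corresponds to pumps of $N/2-m$ atoms in $(k,\uparrow)$ and $N/2$ atoms in $(-k,\downarrow)$, with a seed of $m$ atoms in the side mode $(k,\downarrow)$. The other side mode is $(-k,\uparrow)$.

We use this realization of Eq. (2) because in it no phase-matched two-body collision leads out of $\mathcal H_4$. In the geometry of Ref. [1], where the side modes are at rest, a pump atom and a side-mode atom can exchange momenta and leave the four modes already at first order.

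The distance from $\mathcal H_4$ is measured by

$$\Delta=|\delta_+|+|\delta_-|,\qquad \delta_\pm=n_{\pm k}-N/2.\tag{3}$$

This operator has integer eigenvalues and bounds the number $\mathcal N=N-n_k-n_{-k}$ of atoms in all other modes. We also set

$$\Theta=1+\mathbf S^2/N,\qquad F=\Delta+\Theta.\tag{4}$$

For the initial state above, $\mathbf S^2\psi_0$ has two Fock components, each of size at most $N(m+1)/2$. Hence $\|\Theta\psi_0\|\le m+2$.

Throughout, $g\le g_0$ for a sufficiently small $g_0$. The constants $g_0$ and $C$ never depend on $N$ or on time. They are absolute in Section III and may depend on $k$ afterwards.

## III. Conservation laws

The populations $n_p$ are not conserved by $H$, but each has an exactly conserved counterpart. For a set $A$ of $n$ atoms, let $d_j$ be the distance from $x_j$ to the next atom of $A$ in the positive direction, with $d_j=2\pi$ if $n=1$. Define

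$$(M_A\phi)(x)=\prod_{j\in A}\int_0^{d_j}d\ell_j\,e^{-ip\ell_j}\;\phi(x+\ell),\tag{5}$$

where $\ell_j=0$ for $j\notin A$. This operator moves the atoms of $A$ along nonoverlapping arcs. It does not act on spin, and it commutes with the total momentum. Since the arcs have total length at most $2\pi$,

$$\|M_A\|\le(2\pi)^n/n!.\tag{6}$$

With $c=2\pi u$, let

$$I_p=\frac1{2\pi}\sum_{A\ne\emptyset}c^{|A|-1}M_A.\tag{7}$$

For integer $p$, the terms with $|A|=1$ sum to $n_p$. Up to normalization and an additive constant, $I_p$ is the transfer matrix of the quantum nonlinear Schrödinger equation [14], evaluated at a momentum of the ring. Its conservation is known, but we include a direct proof.

**Lemma 1.** *$I_p$ commutes with $e^{-iHt}$.*

*Proof.* When two atoms of $A$ meet, one of the $d_j$ vanishes, and so does $M_A\phi$. Differentiating Eq. (5) with respect to a position in $A$ gives a multiple of $M_A\phi$ and two end-point terms, whose norms are bounded by a multiple of $\|\phi\|$ by the Cauchy-Schwarz inequality. The other derivatives commute with $M_A$. Thus $M_A$, and by reflection its adjoint, are bounded on the form domain of $H$. It therefore suffices to show that $[H,I_p]$ vanishes as a form on smooth functions.

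Fix a cyclic order of the atoms of $A$ and label them along it. Put $y_j=x_j+\ell_j$ and $\kappa_j=x_{j+1}-y_j$. The kernel of $M_A$ is $m_A=\prod_j\eta(\ell_j)\eta(\kappa_j)e^{-ip\ell_j}$, where $\eta$ is the step function. The kernel of $[H_0,M_A]$ is

$$\sum_j(\partial_{y_j}^2-\partial_{x_j}^2)m_A=2\sum_j\partial_{\ell_j}(\partial_{\kappa_{j-1}}-\partial_{\kappa_j})m_A.$$

The terms in which $\partial_{\ell_j}$ acts on the exponential cancel in the cyclic sum. The others contain $\delta(\ell_j)$: atom $j$ does not move, and it sits either at the end of the preceding arc or at the start of the next. Summing over cyclic orders gives

$$2\sum_{j\in A}\ \sum_{i\in A\setminus j}\big[\delta(x_j-y_i)-\delta(x_j-x_i)\big]\,m_{A\setminus j}.\tag{8}$$

Now commute the interaction $2c\sum_{i<j}\delta(x_i-x_j)$ with $M_B$. Pairs outside $B$ commute with $M_B$. Pairs inside $B$ give nothing, because $M_B\phi$ and $M_B^\dagger\chi$ vanish at contact. The remaining kernel is

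$$2c\sum_{j\notin B}\sum_{i\in B}\big[\delta(x_j-x_i)-\delta(x_j-y_i)\big]\,m_B.\tag{9}$$

With the weights in Eq. (7), the terms of Eqs. (8) and (9) with $A=B\cup\{j\}$ cancel. ∎

Equation (6) gives $\|I_p-n_p\|\le CgN$. We need a much sharper estimate near $\mathcal H_4$, in which the factor $N$ is absent.

Let $P$ project one atom onto the momenta $\pm k$, and let $Q=1-P$. Let $\tau^a$ be the Pauli matrices on the range of $P$, with $\tau^+=|k\rangle\langle-k|$, and put $\mathbf T=\frac12\sum_j\boldsymbol\tau_j$. Bose symmetry gives $\mathbf T^2=(\mathbf S_1+\mathbf S_2)^2$. The atoms in other modes carry a spin of at most $\mathcal N/2$, so the quantum numbers satisfy $|T-S|\le\mathcal N/2$. The operators $\mathbf T^2$, $\mathbf S^2$ and $\delta_\pm$ commute, and therefore

$$|\mathbf T^2-\mathbf S^2|\le N\mathcal N,\qquad \mathbf T^2\le NF.\tag{10}$$

Any bounded operator $X$ on the motion of one atom splits into seven pieces,

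$$X=\langle X\rangle+\tfrac12\sum_a{\rm tr}(X\tau^a)\,\tau^a+QXP+PXQ+Q(X-\langle X\rangle)Q,\tag{11}$$

where $\langle X\rangle=\frac12{\rm tr}(XP)$. We call the first piece the *average*. Applying Eq. (11) to each atom splits an $n$-atom operator $w$ into $7^n$ terms, each of norm at most $2^n\|w\|$. This combines Hoeffding's decomposition with the projector counting used in mean-field theory [15].

In Section IV one atom will be *tagged* by a factor $s^z$, its spin component. For that atom we use instead the pieces $QXP$, $PXQ$, $QXQ$, and the four components of $PXP$ along $P$ and $\tau^a$. The *order* of a term is its number of projectors $Q$ plus its number of factors $\tau^a$ on untagged atoms.

**Lemma 2.** *Let $Y$ be a term of order at least two, summed over all ordered $n$-tuples of distinct atoms. Then*

$$\|Y\phi\|\le C^n\|w\|N^{n-1}\|F\phi\|.\tag{12}$$

*If the term contains a projector $Q$, then also*

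$$|\langle\chi|Y|\phi\rangle|\le C^n\|w\|N^{n-1}\big(\|\Delta\chi\|\,\|F\phi\|+\|F\chi\|\,\|\Delta\phi\|\big).\tag{13}$$

*Proof.* Let $X$ be the term before summation. Single out $a$ of its projectors $Q$ on the left and $b$ on the right. The Cauchy-Schwarz inequality for the sum over atoms gives

$$|\langle\chi|Y|\phi\rangle|\le\|X\|\,N^{n-(a+b)/2}\,\|\mathcal N^{a/2}\chi\|\,\|\mathcal N^{b/2}\phi\|.\tag{14}$$

The operator $Y$ changes $\mathcal N$ by a fixed amount of at most $n$. If $X$ contains two projectors $Q$, Eq. (12) follows by taking $a+b=2$.

Otherwise $X$ is a tensor product of one-atom operators and has a factor $\tau^a$ on an untagged atom. In this case $Y$ differs from the product of the $n$ one-atom sums, taken in any order, only by tuples with a repeated atom. These contribute at most $n^2N^{n-1}\|X\|$ in norm. Let the sum $2T^a$ act first and a second factor that counts toward the order act next. Bound each of the other $n-2$ sums by $N$. What remains is either $\|T^bT^a\phi\|\le\|\mathbf T^2\phi\|$ or, by Eq. (14) with $n=1$,

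$$\sqrt N\,\|(\mathcal N+1)^{1/2}T^a\phi\|\le\|[N(\mathcal N+1)+\mathbf T^2]\phi\|.$$

Both are at most $CN\|F\phi\|$ by Eq. (10).

If a projector $Q$ stands on the left, only the part of $\chi$ with $\mathcal N\ge1$ contributes, and its norm is at most $\|\Delta\chi\|$. If it stands on the right, we apply the same argument to $Y^\dagger$. This proves Eq. (13). ∎

We now expand each $M_A$ in $I_{\pm k}$ in this way. The terms of order zero are numbers. In a term of order one, all atoms but one are averaged, and the resulting one-atom operator commutes with the momentum. Its components $\tau^1$, $\tau^2$, $QXP$ and $PXQ$ therefore vanish. Only $\tau^3$ survives, and its sum $n_k-n_{-k}$ is bounded by $\Delta$. Lemma 2 covers all other terms.

By Eq. (6), the nonconstant part of the $n$-atom contribution is thus at most $C^ng^{n-1}\|F\phi\|/(n!)^2$. We sum over $n\ge2$ and subtract the constants. This gives conserved operators $J_\pm=I_{\pm k}-{\rm const}$ with

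$$\|(J_\pm-\delta_\pm)\phi\|\le Cg\|F\phi\|.\tag{15}$$

**Theorem 1.** *For $g\le g_0$, all even $N$, all $k\ge1$, every state $\phi$ and every time $t$,*

$$\|\Delta e^{-iHt}\phi\|\le C\|\Delta\phi\|+Cg\|\Theta\phi\|.$$

*Proof.* Let $\phi_t=e^{-iHt}\phi$. The norms $\|J_\pm\phi_t\|$ and $\|\Theta\phi_t\|$ are constant in time. Using Eq. (15) at times $t$ and $0$ gives

$$\|\Delta\phi_t\|\le2\|\Delta\phi\|+Cg\big(\|\Delta\phi_t\|+\|\Delta\phi\|+2\|\Theta\phi\|\big).$$

For small $g$, the term $Cg\|\Delta\phi_t\|$ is absorbed on the left. ∎

For the initial state of Section II, the probability of being outside $\mathcal H_4$ never exceeds $Cg^2(m+2)^2$. In particular, the resonant processes mentioned in the introduction never build up. Conserved spectral quantities are a standard source of stability bounds for classical integrable equations [16]; here the quantum transfer matrix plays that role at the level of single atoms.

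## IV. Angular momentum representation

Theorem 1 does not determine the motion inside $\mathcal H_4$, because virtual transitions can change it substantially over a time of order $N$. To treat them we must first control the singular part of the contact interaction.

Let $P'$ project onto the momenta $\pm k$ and $\pm3k$, and put $D=(1-P_1')(1-P_2')$. We write

$$v_{12}=v^{\rm reg}+DvD+[Dv(1-D)+{\rm H.c.}],\qquad v^{\rm reg}=(1-D)v(1-D).$$

Expanding in the momenta of one atom and applying the Cauchy-Schwarz inequality gives $\langle f|v|f\rangle\le C\langle f|1+p_1^2|f\rangle$ for any $f$, and $\langle f|v|f\rangle\le C\|f\|^2$ if $Df=0$. In particular, $v^{\rm reg}$ is bounded. Define

$$K=\sum_{p\ne\pm k}(1+p^2)n_p,\qquad \|\phi\|_{\rm out}=\|\Delta\phi\|+\|K^{1/2}\phi\|,\qquad \|\phi\|_*=\|\Theta\phi\|+g^{-1}\|\phi\|_{\rm out}.$$

**Lemma 3.** *Let $X$ be a bounded operator on $n=2$ or $3$ atoms, and let $Y$ be the sum of $Dv(1-D)X$ over distinct atoms. Then*

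$$|\langle\chi|Y|\phi\rangle|\le C\|X\|N^{n-1}\|K^{1/2}\chi\|\,\|F\phi\|.$$

*Proof.* Split $\chi$ and $\phi$ into components with $\mathcal N=\nu$ and $\mathcal N=\nu'$. Only pairs with $|\nu-\nu'|\le3$ contribute. We apply the Cauchy-Schwarz inequality to the positive form $v$ and to the sum over atoms. Since $D\le Q_1Q_2$, each pair is bounded by

$$C\|X\|\big(N^{n-2}\nu\,\|K^{1/2}\chi_\nu\|^2\big)^{1/2}\big(N^n\|\phi_{\nu'}\|^2\big)^{1/2}.$$

Summing and using $\nu\le\nu'+3$ gives the claim. ∎

We can now compare $H$ with $H_4$. Averaging $v^{\rm reg}$ over either atom gives the identity, so it has no terms of order one. Its terms without $Q$ are $1+\tau_1^+\tau_2^-+\tau_1^-\tau_2^+$, and they contribute

$$uN(N-1)+2u\left[\mathbf T^2-T_z^2-(N-\mathcal N)/2\right]\tag{16}$$

to $H$. On $\mathcal H_4$ this gives Eq. (2). In general, Eq. (16) differs from $uN(N-2)+2u\mathbf S^2$ by an operator that commutes with $\Delta$ and is bounded by $Cg\Delta$, by Eq. (10). Lemmas 2 and 3 then give

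$$H-E^{(0)}-2u\mathbf S^2=K-(k^2+1)\mathcal N+V_D+B,\tag{17}$$

where $V_D$ is the contribution of $DvD$, with $0\le V_D\le CgK$, and

$$|\langle\chi|B|\phi\rangle|\le Cg\big(\|\chi\|_{\rm out}\|F\phi\|+\|F\chi\|\,\|\phi\|_{\rm out}\big).$$

The left side of Eq. (17) is conserved. Theorem 1 gives $\|\Delta\phi_t\|\le Cg\|\phi\|_*$ and $\|F\phi_t\|\le C\|\phi\|_*$. Also $\mathcal N\le\Delta^2$, since $\Delta$ has integer eigenvalues. Equating the expectation values of Eq. (17) at times $0$ and $t$ therefore yields

$$\|K^{1/2}\phi_t\|^2\le Cg^2\|\phi\|_*^2+Cg\|\phi\|_*\|K^{1/2}\phi_t\|.$$

It follows that

$$\|e^{-iHt}\phi\|_*\le C\|\phi\|_*\qquad\text{for all }t.\tag{18}$$

The wave mixing is described by the operator

$$G=S_{1z}-S_{2z}=\sum_j\tau_j^3s_j^z.$$

We will show that it is almost conserved by

$$H'=H-2\gamma u\,\mathbf S^2,\qquad \gamma=\frac{4k^2}{4k^2+g}.\tag{19}$$

The factor $\gamma$ comes from the density grating written by the waves, which scatters atoms virtually into the modes $\pm3k$. We eliminate these transitions by a normal-form correction to $G$. Put

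$$\xi=|3k\rangle\langle k|,\qquad \xi'=|-k\rangle\langle-3k|,\qquad W[X]=\sum_{i\ne j}s_i^z\tau_i^-X_j,$$

and define

$$Z=\zeta\,\big(W[\xi-\xi']+{\rm H.c.}\big),\qquad \zeta=-\frac{2u}{4k^2+g}.$$

Both $G$ and $Z$ preserve the form domain of $H$. Equation (14) with $a+b=1$ gives

$$|\langle\chi|Z|\phi\rangle|\le Cg^2\sqrt N\,\|\chi\|_*\|\phi\|_*.\tag{20}$$

**Lemma 4.** $\ |\langle\chi|[H',G+Z]|\phi\rangle|\le Cg^2\|\chi\|_*\|\phi\|_*$.

*Proof.* We write $\simeq$ for equality up to forms that obey this bound. On bosonic states $\mathbf S^2=\sum_{i<j}\Pi_{ij}+{\rm const}$, where $\Pi_{ij}$ exchanges the positions of two atoms.

Every atom on which a summand of $G$ or $Z$ acts lies in the range of $P'$ on both sides. Hence $DvD$ drops out of the commutator, and the contributions of $Dv(1-D)$ and its adjoint are $\simeq0$ by Lemma 3. We may therefore use the bounded pair interaction $h=2u(v^{\rm reg}-\gamma\Pi)$. In all the explicit terms below, one colliding atom lies in the range of $P'$ on both sides, so $v^{\rm reg}$ can be replaced by $v$. We will use

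$$\langle h_{12}\rangle_2=2u(1-\gamma P_1/2),\qquad e^{2ikx}=\tau^++\xi+\xi'+Qe^{2ikx}Q,\tag{21}$$

where $\langle\cdot\rangle_2$ denotes the average over atom 2.

*The commutator with $G$.* The operator $H_0$ commutes with $G$, so we need $[h_{12},\tau_1^3]s_1^z$, with atom 1 tagged. Each of its terms of order at least two contains a $Q$, and is $\simeq0$ by Eq. (13). Its average over atom 2 vanishes by Eq. (21). The remaining terms have atom 1 in the range of $P$, where

$$P_1[h_{12},\tau_1^3]P_1=4u\,\tau_1^-\big(e^{2ikx_2}-\gamma\tau_2^+\big)-{\rm H.c.}$$

Hence

$$[H',G]\simeq4u\,W[(1-\gamma)\tau^++\xi+\xi']-{\rm H.c.}\tag{22}$$

*The kinetic commutator with $Z$.* The operator $\xi$ raises the kinetic energy by $8k^2$, and $\xi'$ lowers it by the same amount. Thus

$$[H_0,Z]=8k^2\zeta\,W[\xi+\xi']-{\rm H.c.}\tag{23}$$

*The interaction commutator with $Z$.* Since $u|\zeta|N^2\le g^2$, all two-atom contributions are $\simeq0$. So are the three-atom terms of order at least two, by Eq. (12). With $y=\xi-\xi'$, the three-atom operator is

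$$s_1^z\big([h_{13},\tau_1^-]\,y_2+\tau_1^-[h_{23},y_2]\big).$$

In the first part $y_2$ already has order one. Atom 3 must then be averaged, and the result vanishes by Eq. (21). In the second part at least one of atoms 2 and 3 must be averaged. Using $[y,P]=\xi+\xi'$, we find

$$\langle[h_{23},y_2]\rangle_3=u\gamma(\xi+\xi')_2,$$

$$\langle[h_{23},y_2]\rangle_2=\tfrac12{\rm tr}_2\big[h_{23}(\xi+\xi')_2\big]=2u\,e^{2ikx_3}-u\gamma(\xi+\xi')_3.$$

Both expressions have zero average, so no term is counted twice. The terms in $\gamma$ cancel in the sum over atoms. The averaged atom supplies a factor $N-2$, which we may replace by $N$ within the allowed error. Hence

$$[H'-H_0,Z]\simeq2g\zeta\,W[\tau^++\xi+\xi']-{\rm H.c.}\tag{24}$$

In the sum of Eqs. (22)–(24), the coefficient of $W[\tau^+]$ is $4u(1-\gamma)+2g\zeta$. The coefficient of $W[\xi+\xi']$ is $4u+(8k^2+2g)\zeta$. Both vanish for our values of $\gamma$ and $\zeta$. ∎

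We can now carry the diagonalization of Ref. [1] over to the full Hamiltonian. Let $\theta_S=1+S(S+1)/N$.

**Theorem 2.** *For every $S\le N/2$ with $g\theta_S\le g_0$, the Hamiltonian $H$ has an exact multiplet of normalized eigenstates $\chi_{S,S_z}$ such that*

$$\|\chi_{S,S_z}-|S,S_z\rangle\|\le Cg\theta_S.$$

*If $S\le N/4$ and $g\theta_{S+1}\le g_0$, the energies satisfy*

$$|E_{S+1}-E_S-4\gamma u(S+1)|\le Cg^2\theta_S^2/N.\tag{25}$$

*Proof.* The bounded operator $\Omega=J_+^\dagger J_++J_-^\dagger J_-$ commutes with $e^{-iHt}$ and with $\mathbf S$. We restrict it to the sector with given $S$ and $S_z$. There the kernel of $\Delta$ is spanned by $e=|S,S_z\rangle$, and $\Delta\ge1$ on the orthogonal complement. Equation (15) gives

$$\|\Omega^{1/2}e\|\le Cg\theta_S,\qquad \|\Omega^{1/2}\phi\|\ge\tfrac12\|\Delta\phi\|-Cg\theta_S\|\phi\|.$$

Choose $g_0$ so that $Cg\theta_S\le1/8$. By the min-max principle, the spectrum of $\Omega$ below $9/64$ consists of a single nondegenerate eigenvalue. Its eigenvector $\chi$ is therefore an eigenvector of $H$, and $\|\Delta\chi\|\le4Cg\theta_S$. With a suitable choice of phase this proves the first claim.

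The matrix element of Eq. (17) between $e$ and $\chi$ gives

$$|E_S-E^{(0)}-2uS(S+1)|\le Cg\theta_S\|\chi\|_{\rm out}.$$

The expectation value of Eq. (17) in $\chi$ then gives $\|K^{1/2}\chi\|^2\le Cg^2\theta_S^2+Cg\theta_S\|\chi\|_{\rm out}$. Hence $\|\chi\|_*\le C\theta_S$.

Applying Lemma 4 to $\chi_{S+1,0}$ and $\chi_{S,0}$, we obtain

$$|E_{S+1}-E_S-4\gamma u(S+1)|\;|\langle\chi_{S+1,0}|G+Z|\chi_{S,0}\rangle|\le Cg^2\theta_S^2.$$

With $N_1=N/2$, the standard matrix element for two equal spins is

$$\langle S+1,0|G|S,0\rangle=(S+1)\sqrt{\frac{(N_1-S)(N_1+S+2)}{(2S+1)(2S+3)}},\tag{26}$$

which is at least $N/5$ for $S\le N/4$. Passing to the exact eigenstates and adding $Z$ changes it by at most $Cg_0N$. This proves Eq. (25). ∎

## V. Dynamics

We first consider the exchange of population between the four modes. For $\psi_0\in\mathcal H_4$, let $\langle\cdot\rangle_t$ denote expectation values under the full evolution. Let $\langle\cdot\rangle_t^{(4)}$ denote those in the state $e^{-2i\gamma u\mathbf S^2t}\psi_0$, which is the solution of Ref. [1] with a screened coupling.

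**Theorem 3.** *Let $O$ be a product of $r$ of the populations $n_{\pm k,\sigma}$. For $g\le g_0$, all even $N$ and all $t$,*

$$\big|\langle O\rangle_t-\langle O\rangle_t^{(4)}\big|\le C_r\,\|\Theta\psi_0\|^2\,g^2N^{r-1}\big(|t|+\sqrt N\big).\tag{27}$$

*Proof.* The operator $\mathbf S^2$ commutes with $H$, $\Delta$ and $K$. Hence $U'=e^{-iH't}$ also satisfies Eq. (18). Integrating Lemma 4 over time and using Eq. (20) gives

$$|\langle\chi|U'^\dagger GU'-G|\phi\rangle|\le Cg^2\big(|t|+\sqrt N\big)\|\chi\|_*\|\phi\|_*.\tag{28}$$

Each population has the form $n=N/4\pm S_z/2\pm G/2+R$, where $R$ commutes with $\Delta$ and $|R|\le\Delta\le\Delta^2$. The operator $S_z$ is conserved, and $|\langle\chi|R|\phi\rangle|\le\|\Delta\chi\|\,\|\Delta\phi\|$. Therefore Eq. (28) also holds with $n$ in place of $G$.

A population commutes with $\Delta$ and $K$ and changes $S$ by at most one, so $\|n\phi\|_*\le CN\|\phi\|_*$. Now take $\phi=e^{-2i\gamma u\mathbf S^2t}\psi_0$. Then $\|\phi\|_*=\|\Theta\psi_0\|$ and $\langle O\rangle_t=\langle\phi|U'^\dagger OU'|\phi\rangle$. Replacing the $r$ factors $U'^\dagger nU'$ by $n$ one at a time gives Eq. (27). ∎

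Since $S(S+1)$ is even, the screened four-mode evolution is the identity at the time

$$t_{\rm rev}=\frac{\pi}{2\gamma u}=\frac{\pi}{2u}+\frac{\pi N}{8k^2}.\tag{29}$$

This time is of order $N/g$. For a fixed seed, Theorem 3 thus determines every moment of the population fractions to within $O(g)$ over any fixed number of revivals, however large $N$ is.

For build-up from noise, $m=0$, the prediction is explicit. The Clebsch-Gordan weights of the initial state are $(2S+1)(N_1!)^2/[(N_1-S)!(N_1+S+1)!]$. Together with Eq. (26) they give the known four-mode result [5], now as a statement about the full gas:

$$\langle n_{k\downarrow}\rangle_t=\frac N4-\sum_{j=1}^{N_1}\beta_j\cos(4j\gamma ut)+O\big(g^2|t|+g^2\sqrt N\big),\tag{30}$$

$$\beta_j=j\binom{N}{N_1+j}\Big/\binom{N}{N_1}.$$

The coefficients sum to $N/4$. They increase and then decrease with $j$, and $\beta_j\le je^{-j^2/N}\le\sqrt N$. Summation by parts therefore bounds the sum in Eq. (30) by $C\sqrt N/|\sin(2\gamma ut)|$. Up to errors $O(gN)$, the side-mode population collapses to $N/4$ and returns to zero at $t_{\rm rev}$, within a window of relative width $N^{-1/2}$.

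The screening cannot be neglected, even for very small $g$. At the unscreened revival time $\pi/2u$, the truncated Hamiltonian (2) predicts an empty side mode. At that time $\sin(2\gamma ut)$ is of order $g$, and Eq. (30) gives

$$\langle n_{k\downarrow}\rangle=\frac N4\left[1+O(g)+O\!\left(\frac1{g\sqrt N}\right)\right].$$

For $g\sqrt N\gg1$ the gas is still fully collapsed.

We finally turn to the correlations between the side modes, again for $m=0$. Write $n'=n_{k\downarrow}$ and $n''=n_{-k\uparrow}$. Conservation of the number of $\uparrow$ atoms gives $n'-n''=\delta_++\mathcal N_\uparrow$, where $\mathcal N_\uparrow$ counts the $\uparrow$ atoms outside the four modes. Theorem 1 then shows that

$$\langle(n'-n'')^2\rangle_t\le Cg^2\qquad\text{for all }t.\tag{31}$$

Define $G^{(2)}_{12}=\langle n'n''\rangle$, $G_1^{(2)}=\langle n'(n'-1)\rangle$ and $G_2^{(2)}=\langle n''(n''-1)\rangle$. The identity $2n'n''=n'^2+n''^2-(n'-n'')^2$ and the inequality between arithmetic and geometric means give

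$$G_{12}^{(2)}\ge\sqrt{G_1^{(2)}G_2^{(2)}}+\tfrac12\langle n'+n''\rangle-Cg^2,\tag{32}$$

$$G_{12}^{(2)}\ge\sqrt{\langle n'^2\rangle\langle n''^2\rangle}-Cg^2.\tag{33}$$

By Eq. (32), the classical Cauchy-Schwarz inequality is violated whenever the mean side-mode population exceeds $Cg^2$. By Eq. (33), the violation is within $O(g^2)$ of the largest that quantum mechanics allows. Both statements hold at all times.

## VI. Summary and conclusions

We have shown that the angular momentum theory of four-wave mixing describes an untruncated one-dimensional Bose gas, uniformly in the atom number. The conserved operators $I_{\pm k}$ keep the gas in four modes forever, although energy and momentum conservation would allow the pumps to decay. The full Hamiltonian has a band of exact eigenstates with rotor level spacings, and it exhibits the collapses, revivals and side-mode correlations predicted in Ref. [1].

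The discarded modes do change one prediction. In laboratory units, Eq. (29) reads

$$t_{\rm rev}=\frac{\pi\hbar L}{U}+\frac{\pi\hbar N}{8\epsilon_k}.$$

The revival time therefore depends on the atom number. The delay does not involve the collision strength, so it can be subtracted when revivals are used to measure $U$.

The results have three limits. First, they require a uniform ring and exactly spin-independent contact collisions. We make no claim for a spin-1 gas with $c_2\ne0$, to which Lemma 1 does not apply. Second, we have not optimized $g_0$, and the mean-field instability found in Ref. [3] suggests that some bound on $g$ is necessary. Third, the error in the population fractions at a revival is bounded by $O(g)$, and we have not shown that it vanishes as $N\to\infty$ at fixed $g$.
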